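\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Two Eigenvalues Suffice to Identify a Point Heat Source\\ from Sparse Boundary Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong, Jin, Kian and Liu proved that the heat flux at $d$ linearly independent points of the unit sphere in $\RR^d$ determines the location and the piecewise constant amplitude of a point source in the ball. We give a short proof that uses only the two lowest Dirichlet eigenvalues. The corresponding terms of the flux yield the quotient of the second eigenfunctions by the first at the source, and this quotient is injective by a Wronskian identity. We also shorten the proof of their theorem on compactly supported amplitudes in planar domains, and show that its restrictions on the amplitude can be dropped.
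\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^d$, $d\geq2$, be a bounded connected open set with a smooth boundary and outward unit normal $\nu$. A source at $p\in\Omega$ with amplitude $g\in L^1(0,T)$ generates the temperature $u$ that solves
\begin{equation}\label{eqn:heat}
\left\{\begin{aligned}
\p_tu-\Delta u&=g(t)\delta(x-p),&&\mbox{in }\Omega\times(0,T),\\
u&=0,&&\mbox{on }\p\Omega\times(0,T),\\
u&=0,&&\mbox{in }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
The inverse problem is to find $(p,g)$ from the flux at finitely many sensors $z_1,\ldots,z_L\in\p\Omega$. Thus, with $\wt u$ denoting the solution for a second source $(\wt p,\wt g)$, we ask whether
\begin{equation}\label{eqn:data}
\p_\nu u(z_\ell,t)=\p_\nu\wt u(z_\ell,t),\quad t\in(0,T),\ \ell=1,\ldots,L,
\end{equation}
forces the two sources to coincide. The question models the search for a polluter with a few monitoring stations; see \cite{EH} for data given on a whole piece of the boundary.

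Hettlich and Rundell \cite{HR} showed that two suitable sensors on the unit circle determine a source of the form $\chi_\omega(x)$, and Rundell and Zhang \cite{RZ} treated separable sources. Gu, Zhang and Zhang \cite{GZZ} located a point source of known constant amplitude in the disc. Gong, Jin, Kian and Liu \cite{GJKL} then allowed unknown amplitudes, balls of any dimension and general planar domains. Subsequent works concern measures in the disc with a known amplitude, under an irrationality condition on the sensors \cite{DCK}, and several sources in the whole space \cite{JZ}.

The purpose of this work is to give simpler proofs of the two main theorems of \cite{GJKL}. They concern the classes
\begin{align*}
\mathcal A_{\rm pwc}&=\{g\neq0:\ g\mbox{ is piecewise constant on }(0,T)\mbox{ with finitely many pieces}\},\\
\mathcal A_c&=\Big\{g\in L^2(0,T):\ g=0\mbox{ on }(T_1,T)\mbox{ for some }T_1<T,\ \int_0^Tg\d t\neq0\Big\}.
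\end{align*}
The first class is slightly larger than in \cite{GJKL}, where the values of $g$ are distinct and the first is nonzero. We begin with the result on the ball.

\begin{theorem}[{\cite[Theorem 1.1]{GJKL}}]\label{thm:ball}
Let $\Omega$ be the unit ball in $\RR^d$, $d\geq2$, and let $g,\wt g\in\mathcal A_{\rm pwc}$. If \eqref{eqn:data} holds at linearly independent points $z_1,\ldots,z_d\in\mathbb S^{d-1}$, then $p=\wt p$ and $g=\wt g$.
\end{theorem}

The proof in \cite{GJKL} extracts from the flux all the infinitely many modes of angular degree zero and one. It recovers $|p|$ from the pointwise convergence of Fourier--Bessel series, and treats a source at the centre separately by Bessel asymptotics. Isolating these modes requires that they share no eigenvalue with other modes. This is Bourget's hypothesis, a consequence of Siegel's transcendence theorem \cite[\S15.28]{Watson}, which \cite{GZZ} invokes explicitly for $d=2$.

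We need none of these tools. We start from the same eigenfunction expansion, but keep only its two slowest exponentials. The unknown amplitude cancels in the quotient of their coefficients, which leaves $\Phi(p)\cdot z_\ell$ with
\[
\Phi=(\varphi_2,\ldots,\varphi_{d+1})/\varphi_1,
\]
where $\varphi_n$ are the Dirichlet eigenfunctions. The map $\Phi$ is injective, and this locates the source. The monotonicity behind the injectivity is known: it appears in the proof of the Payne--P\'olya--Weinberger conjecture by Ashbaugh and Benguria \cite{AB}, and we reprove it in a few lines by a standard argument of Sturm type. The closest precedent for our use of it is \cite{GZZ}, where $|p|$ is found from the monotonicity of $\varphi_1$ when the amplitude is known.

The second result concerns the plane.

\begin{theorem}[{\cite[Theorem 1.2]{GJKL}}]\label{thm:compact}
Let $\Omega\subset\RR^2$ be smooth, bounded and simply connected, and let $g,\wt g\in\mathcal A_c$.
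\begin{itemize}
\item[(i)] If $\Omega$ is the unit disc, $g=\wt g$, and \eqref{eqn:data} holds at $z_\ell=e^{i\theta_\ell}$, $\ell=1,2$, with $\theta_1-\theta_2\notin\pi\mathbb Z$, then $p=\wt p$.
\item[(ii)] If \eqref{eqn:data} holds at three distinct boundary points, then $p=\wt p$ and $g=\wt g$.
\end{itemize}
\end{theorem}

For this theorem we keep the plan of \cite{GJKL}: analytic continuation, Laplace transform and conformal mapping. The steps become shorter. One comparison with $e^{-\lambda_1t}\varphi_1$ replaces the parabolic regularity theory and the semigroups on spaces of distributions. By normalizing the conformal map and taking a quotient of Green's functions, we avoid both the circles of Apollonius and the Kellogg--Warschawski theorem. No lemma of \cite{GJKL} is used.

Section \ref{sec:prelim} describes the flux and the lowest eigenfunctions of the ball, and Section \ref{sec:proof} proves the two theorems. Section \ref{sec:ext}, on which these proofs do not depend, treats arbitrary amplitudes. Amplitudes are extended by zero to $(0,\infty)$ and are identified when they agree almost everywhere. We write $(f*h)(t)=\int_0^tf(t-s)h(s)\d s$ and $\LL f(s)=\int_0^\infty e^{-st}f(t)\d t$. The constant $C$ may depend on $\Omega$ and $p$, but not on $x$ or $t$.

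\section{Preliminaries on the direct problem}\label{sec:prelim}

\subsection{Representation of the flux}
Let $(\lambda_n,\varphi_n)_{n\geq1}$ be the Dirichlet eigenvalues of $-\Delta$ in nondecreasing order, with real orthonormal eigenfunctions. We use the following textbook facts \cite{Davies,Evans}. The eigenvalue $\lambda_1>0$ is simple, $\varphi_1>0$ in $\Omega$, and $\p_\nu\varphi_1<0$ on $\p\Omega$. By elliptic regularity and Weyl's law,
\begin{equation}\label{eqn:sum}
\sum_{n=1}^\infty e^{-\lambda_nt}\|\varphi_n\|_{C^1(\overline\Omega)}^2<\infty,\quad t>0.
\end{equation}
The Dirichlet heat kernel $K(x,p,t)=\sum_ne^{-\lambda_nt}\varphi_n(x)\varphi_n(p)$ satisfies
\begin{equation}\label{eqn:gauss}
0\leq K(x,p,t)\leq(4\pi t)^{-\frac d2}e^{-\frac{|x-p|^2}{4t}}.
\end{equation}
For $x\neq p$, the solution of \eqref{eqn:heat} (in the transposition sense) and the Green's function are
\begin{equation}\label{eqn:duhamel}
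u(x,t)=\int_0^tg(t-s)K(x,p,s)\d s,\qquad G(x,p)=\int_0^\infty K(x,p,s)\d s.
\end{equation}
For $z\in\p\Omega$, let $P(p,z)=-\p_\nu G(z,p)$ be the Poisson kernel, and set
\begin{equation}\label{eqn:k}
k_{p,z}(t)=-\p_\nu K(z,p,t)=-\sum_{n=1}^\infty e^{-\lambda_nt}\varphi_n(p)\p_\nu\varphi_n(z).
\end{equation}
By \eqref{eqn:sum}, $k_{p,z}$ is holomorphic in $\{\Re t>0\}$. Its leading coefficient is positive, so it vanishes on no interval.

\begin{lemma}\label{lem:flux}
For $p\in\Omega$ and $z\in\p\Omega$, we have $0\leq k_{p,z}(t)\leq Ce^{-\lambda_1t}$ for $t>0$, and
\[
-\p_\nu u(z,\cdot)=g*k_{p,z},\qquad P(p,z)=\int_0^\infty k_{p,z}(t)\d t>0.
\]
\end{lemma}
\begin{proof}
Take a closed ball $B\subset\Omega$ centred at $p$. The inequality
\[
K(x,p,t)\leq Ce^{-\lambda_1t}\varphi_1(x)
\]
holds for $x\in\p B$: use \eqref{eqn:gauss} for $t\leq1$ and \eqref{eqn:sum} for $t\geq1$. Both sides solve the heat equation in $\Omega\setminus B$ and vanish on $\p\Omega$, and the left side tends to zero uniformly there as $t\to0$. By the maximum principle, the inequality holds in $(\Omega\setminus B)\times(0,\infty)$. Since $\varphi_1$ is Lipschitz,
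\[
0\leq\varepsilon^{-1}K(z-\varepsilon\nu,p,t)\leq Ce^{-\lambda_1t},\quad t>0,
\]
uniformly for small $\varepsilon>0$. The middle term tends to $k_{p,z}(t)$ as $\varepsilon\to0$. This gives the bound, and dominated convergence in \eqref{eqn:duhamel} gives the two identities.
\end{proof}

With $k_\ell=k_{p,z_\ell}$ and $\wt k_\ell=k_{\wt p,z_\ell}$, the hypothesis \eqref{eqn:data} now reads
\begin{equation}\label{eqn:conv}
g*k_\ell=\wt g*\wt k_\ell\quad\mbox{on }(0,T),\quad\ell=1,\ldots,L.
\end{equation}

\subsection{The two lowest eigenvalues of the unit ball}
Let $\Omega$ be the unit ball and $\beta=\frac d2-1$. By separation of variables \cite[Chapter II]{Chavel}, the Dirichlet eigenvalues are $j_{\beta+m,l}^2$, $m\geq0$, $l\geq1$, where $j_{\mu,l}$ is the $l$th positive zero of the Bessel function $J_\mu$. The eigenfunctions are $r^{-\beta}J_{\beta+m}(j_{\beta+m,l}r)$ times a spherical harmonic of degree $m$. The interlacing $j_{\mu,1}<j_{\mu+1,1}<j_{\mu,2}$ for $\mu\geq0$ \cite[\S15.22]{Watson} shows that the two lowest eigenvalues come only from $(m,l)=(0,1)$ and $(1,1)$. Hence $\lambda_1<\lambda_2=\cdots=\lambda_{d+1}<\lambda_{d+2}$, and we may take
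\[
\varphi_1(x)=R_0(|x|),\qquad\varphi_{1+i}(x)=R_1(|x|)\frac{x_i}{|x|},\quad i=1,\ldots,d.
\]
Here $R_0,R_1$ are smooth on $[0,1]$, positive on $(0,1)$, have a simple zero at $r=1$, and satisfy $R_0(0)>0=R_1(0)$ and
\begin{equation}\label{eqn:ode}
(r^{d-1}R_0')'=-\lambda_1r^{d-1}R_0,\qquad(r^{d-1}R_1')'=\Big(\frac{d-1}{r^2}-\lambda_2\Big)r^{d-1}R_1.
\end{equation}

\begin{lemma}\label{lem:inj}
The map $\Phi=(\varphi_2,\ldots,\varphi_{d+1})/\varphi_1\colon\Omega\to\RR^d$ is injective.
\end{lemma}
\begin{proof}
The Wronskian $W=r^{d-1}(R_1'R_0-R_1R_0')$ vanishes at $r=0$ and $r=1$, and \eqref{eqn:ode} gives
\[
W'=\Big(\frac{d-1}{r^2}-\lambda_2+\lambda_1\Big)r^{d-1}R_0R_1.
\]
By Rolle's theorem the bracket has a zero $r_0\in(0,1)$. The bracket is strictly decreasing, so $W'>0$ on $(0,r_0)$ and $W'<0$ on $(r_0,1)$. Thus $W>0$ on $(0,1)$, and $w=R_1/R_0$ increases strictly from $w(0)=0$. Since $\Phi(0)=0$ and $\Phi(x)=w(|x|)x/|x|$ for $x\neq0$, the length of $\Phi(x)$ determines $|x|$, and its direction is that of $x$.
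\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:ball}}
We first read off the location from the two leading terms of \eqref{eqn:k}.

\begin{lemma}\label{lem:two}
Let $\Omega$ be the unit ball, let $z_1,\ldots,z_d\in\mathbb S^{d-1}$ be linearly independent, and let $(q,\wt q)\neq(0,0)$. If $qk_\ell=\wt q\,\wt k_\ell$ on a nonempty open interval for $\ell=1,\ldots,d$, then $p=\wt p$.
\end{lemma}
\begin{proof}
By analyticity, the identities hold for all $t>0$. With $c_m=-R_m'(1)\neq0$, \eqref{eqn:k} and \eqref{eqn:sum} give
\[
k_{p,z}(t)=\varphi_1(p)\big(c_0e^{-\lambda_1t}+c_1(\Phi(p)\cdot z)e^{-\lambda_2t}\big)+O(e^{-\lambda_{d+2}t}),\quad t\to\infty.
\]
The coefficients of $e^{-\lambda_1t}$ yield $q\varphi_1(p)=\wt q\varphi_1(\wt p)$, and this number is nonzero. The coefficients of $e^{-\lambda_2t}$ then yield $\Phi(p)\cdot z_\ell=\Phi(\wt p)\cdot z_\ell$ for every $\ell$. Hence $\Phi(p)=\Phi(\wt p)$, and $p=\wt p$ by Lemma \ref{lem:inj}.
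\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
In a common partition for $g$ and $\wt g$, let $(a,b)$ be the first interval on which their values $q$ and $\wt q$ are not both zero. For $t\in(a,b)$, \eqref{eqn:conv} becomes
\[
q\int_0^{t-a}k_\ell(s)\d s=\wt q\int_0^{t-a}\wt k_\ell(s)\d s.
\]
Differentiating and applying Lemma \ref{lem:two}, we get $p=\wt p$. Therefore $(g-\wt g)*k_1=0$ on $(0,T)$. If $g\neq\wt g$, the same differentiation on the first interval where $g-\wt g\neq0$ shows that $k_1$ vanishes on an interval, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}
In a general planar domain, the next lemma takes the place of Lemma \ref{lem:two}.

\begin{lemma}\label{lem:three}
Let $\Omega\subset\RR^2$ be smooth, bounded and simply connected. If $P(p,z)/P(\wt p,z)$ takes the same value at three distinct points $z\in\p\Omega$, then $p=\wt p$.
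\end{lemma}
\begin{proof}
Let $f$ map $\Omega$ conformally onto the unit disc with $f(\wt p)=0$, and put $\omega=f(p)$. Since $\p\Omega$ is a Jordan curve, $f$ extends to a homeomorphism of the closures by Carath\'eodory's theorem \cite[Theorem 2.6]{Pommerenke}. The Green's function is conformally invariant, so with $\zeta=f(x)$,
\[
G(x,p)=-\frac1{4\pi}\log\Big(1-\frac{(1-|\omega|^2)(1-|\zeta|^2)}{|1-\overline\omega\zeta|^2}\Big),\qquad G(x,\wt p)=-\frac1{4\pi}\log\big(1-(1-|\zeta|^2)\big).
\]
Divide, and let $x\to z$ along the normal. Since $|f(z)|=1$, we obtain
\[
\frac{P(p,z)}{P(\wt p,z)}=\frac{1-|\omega|^2}{|f(z)-\omega|^2}.
\]
Thus three distinct points of the unit circle are equidistant from $\omega$. Hence $\omega=0$, that is, $p=\wt p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Choose $T_1<T$ such that both amplitudes vanish after $T_1$. For $t>T_1$ we have $(g*k_\ell)(t)=\int_0^{T_1}g(s)k_\ell(t-s)\d s$, which is analytic in $t$, and likewise for $\wt g*\wt k_\ell$. So \eqref{eqn:conv} holds on $(0,\infty)$, and by the bound in Lemma \ref{lem:flux},
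\begin{equation}\label{eqn:lap}
\LL g(s)\,\LL k_\ell(s)=\LL\wt g(s)\,\LL\wt k_\ell(s),\quad\Re s>-\lambda_1.
\end{equation}
All four factors are holomorphic in this half-plane, and $\LL g(0)\neq0$.

(i) Cancelling $\LL g=\LL\wt g$ gives $\LL k_\ell=\LL\wt k_\ell$, and hence $k_\ell=\wt k_\ell$. The condition on the angles says that $z_1,z_2$ are linearly independent, so Lemma \ref{lem:two} applies.

(ii) At $s=0$, \eqref{eqn:lap} and Lemma \ref{lem:flux} give $P(p,z_\ell)/P(\wt p,z_\ell)=\LL\wt g(0)/\LL g(0)$ for $\ell=1,2,3$. By Lemma \ref{lem:three}, $p=\wt p$. Now $\LL k_1=\LL\wt k_1$ is positive for $s\geq0$. Cancelling it in \eqref{eqn:lap} gives $\LL g=\LL\wt g$, and so $g=\wt g$.
\end{proof}

\section{Extensions and discussions}\label{sec:ext}
Both admissible classes consist of amplitudes that are constant near $t=T$. The authors of \cite{DCK} point out that a hypothesis of this kind is common to the literature on sparse flux data. For one point source it can be removed by Titchmarsh's theorem \cite{Titchmarsh}: if $h,\kappa\in L^1(0,T)$ and $h*\kappa=0$ on $(0,T)$, then $h=0$ on $(0,a)$ and $\kappa=0$ on $(0,b)$ for some $a,b\geq0$ with $a+b\geq T$. We use it in the following form, familiar in inverse source problems (see, e.g., \cite{CLY}): if $\kappa$ is bounded and real analytic on $(0,\infty)$ and $0\neq h\in L^1(0,T)$, then
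\begin{equation}\label{eqn:cancel}
h*\kappa=0\mbox{ on }(0,T)\quad\Longrightarrow\quad\kappa=0\mbox{ on }(0,\infty).
\end{equation}
The unknown amplitude is eliminated by the cross-relation device of blind channel identification \cite{XLTK}.

\begin{theorem}\label{thm:general}
Let $g,\wt g\in L^1(0,T)$ with $g\neq0$. Then \eqref{eqn:data} implies $p=\wt p$ and $g=\wt g$ in each of the following cases.
\begin{itemize}
\item[(i)] $\Omega$ is the unit ball, there are $d$ linearly independent sensors, and $g=\wt g$ is assumed.
\item[(ii)] $\Omega\subset\RR^2$ is smooth, bounded and simply connected, and there are three distinct sensors.
\item[(iii)] $\Omega$ is the unit ball, and there are $d+1$ affinely independent sensors.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), apply \eqref{eqn:cancel} to $\kappa=k_\ell-\wt k_\ell$ and use Lemma \ref{lem:two}.

In the other cases, put $\kappa_\ell=k_1*\wt k_\ell-k_\ell*\wt k_1$. By \eqref{eqn:conv},
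\[
g*\kappa_\ell=\wt g*\wt k_1*\wt k_\ell-\wt g*\wt k_\ell*\wt k_1=0\quad\mbox{on }(0,T).
\]
The function $\kappa_\ell$ is bounded. It is also real analytic on $(0,\infty)$. Indeed, for two kernels $k,\wt k$ of the form \eqref{eqn:k} and $t>2a>0$,
\[
(k*\wt k)(t)=\int_0^a\big(k(s)\wt k(t-s)+\wt k(s)k(t-s)\big)\d s+\int_a^{t-a}k(s)\wt k(t-s)\d s,
\]
and the right side, with the last integral taken along a segment, is holomorphic for $\Re t>2a$. Hence $\kappa_\ell\equiv0$ by \eqref{eqn:cancel}. Integrating over $(0,\infty)$ shows that $P(p,z_\ell)/P(\wt p,z_\ell)$ does not depend on $\ell$.

In case (ii), Lemma \ref{lem:three} gives $p=\wt p$. In case (iii), we argue as in \cite[Remark 3.1]{GJKL}. Since $P(p,z)$ is a constant multiple of $(1-|p|^2)|z-p|^{-d}$, there is $\gamma>0$ with
\[
1+|p|^2-2p\cdot z_\ell=\gamma\big(1+|\wt p|^2-2\wt p\cdot z_\ell\big),\quad\ell=1,\ldots,d+1.
\]
By affine independence, $p=\gamma\wt p$ and $1+|p|^2=\gamma(1+|\wt p|^2)$. Thus $(1-\gamma)(1-|p||\wt p|)=0$, so $\gamma=1$ and $p=\wt p$. In both cases, $g=\wt g$ follows from \eqref{eqn:cancel} with $h=g-\wt g$ and $\kappa=k_1$.
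\end{proof}

\begin{remark}
The extra sensor in (iii) is necessary, so Theorem \ref{thm:ball} fails for unrestricted amplitudes. Any $d$ points of $\mathbb S^{d-1}$ lie in a hyperplane $\{z\cdot e=c\}$ with $|e|=1$. For $p=e/2$ and $\wt p=0$, symmetry about the axis $\RR e$ shows that $k_\ell$ and $\wt k_\ell$ do not depend on $\ell$. Then \eqref{eqn:conv} holds with $g=\wt k_1$ and $\wt g=k_1$ on $(0,T)$, although $p\neq\wt p$.
\end{remark}

\end{document}
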